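\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\Cpq}{\widetilde C_{p,q}}
\newcommand{\mob}{\mathfrak m}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title{The discrete $L_p$ Minkowski problem for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p<0$, the $L_p$ Minkowski problem for polytopes, which contains the discrete centro-affine Minkowski problem, was solved by Zhu when the prescribed normals have no essential subspace. That assumption excludes every even measure. We solve the even discrete problem completely, for all $p<0$. More generally, and without symmetry, we solve the discrete $L_p$ dual Minkowski problem for $p<0$ and $q>p$ whenever a M\"obius invariant of the normals is nonzero and $q-p\notin\{1,\dots,n-1\}$. At each excluded value, existence fails for some even measure.
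\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks which measures on the unit sphere arise from convex bodies through a given geometric construction. The oldest example concerns polytopes: Minkowski determined which unit vectors and positive numbers can be the normals and the areas of the facets of a polytope. The discrete case has remained a basic part of each later Minkowski problem. It is also where the obstructions caused by mass on subspaces are most visible.

Lutwak \cite{Lut} introduced the \emph{$L_p$ surface area measure} $dS_p(K,\cdot)=h_K^{1-p}dS_K$ of a convex body $K\subset\rn$ with the origin in its interior. Here $h_K$ is the support function and $S_K$ is the surface area measure.

\vskip 5pt
\noindent\textbf{The $L_p$ Minkowski problem.} For $p\in\mathbb R$, characterize the finite Borel measures $\mu$ on $\sn$ that equal $S_p(K,\cdot)$ for some $K$.
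\vskip 5pt

For $p>1$, see Chou--Wang \cite{CW} and Hug--Lutwak--Yang--Zhang \cite{HugLYZ}. The case $p=0$ is the logarithmic Minkowski problem, whose even case was solved by B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ}. Much less is known for $p<0$. There are existence theorems for measures with a density, due to Chou--Wang \cite{CW} and Bianchi--B\"or\"oczky--Colesanti--Yang \cite{BBCY} for $-n<p<0$, and to Guang--Li--Wang \cite{GLW} for $p<-n$. In the \emph{centro-affine} case $p=-n$, there is an obstruction of Kazdan--Warner type even for smooth positive densities \cite{CW}.

A measure is \emph{discrete} if its support is a finite set $\Omega$. Following B\"or\"oczky--Heged\H us--Zhu \cite{BHZ}, we call a subspace $\xi$ \emph{essential} for $\Omega$ if $\xi$ is the positive hull of $\Omega\cap\xi$. Suppose that $\Omega$ is not contained in a closed hemisphere. Then $\{o\}$ and $\rn$ are essential, and we call them trivial. Zhu solved the discrete centro-affine problem for normals in general position \cite{Zhu15}. He later treated all $p<0$ when there is no nontrivial essential subspace \cite{Zhu17}. To our knowledge this is the most general existence theorem for discrete measures with $p<0$. It applies to no even measure, because each pair of opposite normals spans an essential line. Our first result settles the even case.

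\begin{theorem}\label{thm 1}
Let $n\geq2$ and $p<0$. An even discrete measure on $\sn$ is the $L_p$ surface area measure of an origin-symmetric polytope if and only if it is not concentrated on a great subsphere.
\end{theorem}

In particular, the even discrete centro-affine Minkowski problem has no obstruction beyond the obvious one.

Theorem \ref{thm 1} belongs to a wider picture. Building on the dual curvature measures of Huang--Lutwak--Yang--Zhang \cite{HLYZ16}, Lutwak--Yang--Zhang \cite{LYZ} defined the \emph{$L_p$ dual curvature measures} $\Cpq(K,\cdot)$, which are recalled in Section \ref{sec measures}. They contain the $L_p$ surface area measure and the $L_p$ integral curvature $J_p$ of \cite{HLYZ18}:
\begin{equation}\label{eq special}
S_p(K,\cdot)=n\widetilde C_{p,n}(K,\cdot),\qquad J_p(K,\cdot)=n\widetilde C_{p,0}(K^*,\cdot),
\end{equation}
where $K^*$ is the polar body.

\vskip 5pt
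\noindent\textbf{The $L_p$ dual Minkowski problem.} For $p,q\in\mathbb R$, characterize the finite Borel measures $\mu$ on $\sn$ that equal $\Cpq(K,\cdot)$ for some $K$.
\vskip 5pt

The case $q=0$ is the \emph{$L_p$ Aleksandrov problem}. For $p>0$, see Huang--Zhao \cite{HZ} and B\"or\"oczky--Fodor \cite{BF}. For $p<0$, Chen--Chen--Li \cite{CCL} treated even densities in a subcritical range. Zhao \cite{Zhao} solved the $L_p$ Aleksandrov problem for even discrete measures when $-1<p<0$. Mui extended this to all even measures \cite{Mui22}, and then to the $L_p$ dual problem with $-1<p<0$, $q<p+1$ and $q\neq p$ \cite{Mui24}.

To state our main theorem, define the M\"obius function $\mob$ on the essential subspaces of $\Omega$ by
\begin{equation}\label{eq mobius}
\mob(\{o\})=1,\qquad \sum_{\xi\subset\eta}\mob(\xi)=0\quad\text{for each essential }\eta\neq\{o\},
\end{equation}
where $\xi$ runs over the essential subspaces. Given $p<0$ and $q>p$, let $k$ be the largest integer strictly less than $\min\{q-p,n\}$, and put
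\[
\chi_k(\Omega)=\sum_{\dim\xi\leq k}\mob(\xi).
\]
For the $L_p$ Minkowski problem we always have $k=n-1$. We call $(p,q)$ \emph{critical} if $q-p\in\{1,\dots,n-1\}$.

\begin{theorem}\label{thm 2}
Let $n\geq 2$, $p<0$, $q>p$, and suppose that $(p,q)$ is not critical. Let $\Omega\subset\sn$ be a finite set that is not contained in a closed hemisphere. If $\chi_k(\Omega)\neq0$, then for every measure $\mu$ with support $\Omega$ there is a polytope $P$, with the origin in its interior, such that
\[
\Cpq(P,\cdot)=\mu.
\]
For almost every choice of the masses there are at least $|\chi_k(\Omega)|$ such polytopes. The condition $\chi_k(\Omega)\neq0$ holds in each of the following cases:
\begin{enumerate}[(i)]
\item $q-p<1$;
\item $\Omega$ has no essential subspace $\xi$ with $1\leq\dim\xi\leq k$;
\item $\Omega=-\Omega$.
\end{enumerate}
\end{theorem}

Case (ii) with $q=n$ is the theorem of Zhu \cite{Zhu17}. In case (iii) the measure need not be even. When it is even, the solution can be chosen symmetric.

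\begin{theorem}\label{thm 3}
Let $n,p,q$ be as in Theorem \ref{thm 2}. An even discrete measure equals $\Cpq(P,\cdot)$ for an origin-symmetric polytope $P$ if and only if it is not concentrated on a great subsphere. For almost every such measure with a given support $\Omega$, there are at least $|\chi_k(\Omega)|$ origin-symmetric solutions.
\end{theorem}

Theorem \ref{thm 1} is the case $q=n$. For example, suppose that $\Omega$ consists of $m$ pairs of opposite vectors, and that any $n$ of the $m$ lines are independent. Then almost every even measure on $\Omega$ is the $L_p$ surface area measure of at least $\binom{m-1}{n-1}$ origin-symmetric polytopes.

Neither hypothesis of Theorem \ref{thm 2} can be dropped.

\begin{theorem}\label{thm 4}
Let $n\geq2$, $p<0$ and $q>p$. In each of the following cases there is an even or general measure, as indicated, with support $\Omega$ that is not $\Cpq(K,\cdot)$ for any convex body $K$ with the origin in its interior:
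\begin{enumerate}[(i)]
\item $(p,q)$ is critical and $\Omega=\{\pm e_1,\dots,\pm e_n\}$; here the measure can be taken even;
\item $(p,q)$ is not critical, $\Omega$ is a finite set not contained in a closed hemisphere, and the only essential subspace $\xi$ with $1\leq\dim\xi\leq k$ is a single line.
\end{enumerate}
\end{theorem}

Part (i) shows that Mui's condition $q<p+1$ cannot be relaxed to $q\leq p+1$. We record two further consequences.

\begin{coro}\label{coro intro}
Let $p<0$.
\begin{enumerate}[(a)]
\item If $-1<p<0$, a discrete measure is the $L_p$ integral curvature of a polytope if and only if it is not concentrated on a closed hemisphere. For general $p<0$, the $L_p$ Aleksandrov problem is solvable for all even discrete measures not concentrated on a great subsphere if and only if $p\notin\{-1,\dots,-(n-1)\}$.
\item Let $\Omega\subset S^1$ be finite and not contained in a closed semicircle. Every measure with support $\Omega$ is the $L_p$ surface area measure of a polygon with the origin in its interior if and only if the number of pairs of opposite vectors in $\Omega$ is different from one.
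\end{enumerate}
\end{coro}

Apart from Theorem \ref{thm 4}(ii), we do not decide what happens when $\chi_k(\Omega)=0$. We also do not treat measures with infinite support.

Our starting point is the treatment of polytopes by Guo--Xi--Zhao \cite{GXZ} in the $L_p$ chord Minkowski problem, which builds on Zhu \cite{Zhu14}. They show that a polytope with normals in a fixed set in general position cannot have a large outer radius unless it has a large inner radius \cite[Lemma 3.4]{GXZ}. This compactness lets them find the solution as a saddle point. We keep their principle that a finite set of normals dictates how a polytope can degenerate, and we apply it to an arbitrary set. Up to constants, the polytope is a box whose axes follow a flag of essential subspaces (Lemma \ref{lem shape}). This yields a mass inequality: for $p<0$, nearly all the mass of $\Cpq(P,\cdot)$ lies on facets at one distinguished distance from the origin (Corollary \ref{coro mass}).

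Since there are now many ways to degenerate, we count the solutions by Brouwer degree instead of a single min-max. The degree is $\pm\chi_k(\Omega)$, and for symmetric $\Omega$ it is nonzero by a theorem of Rota \cite{Rota}. Topological arguments in Minkowski problems go back to Aleksandrov's mapping lemma. Recent instances are \cite{GLW} and, for the discrete dual problem with $p=0$, Monahan \cite{Mon}. Alternating sums of the kind in Lemma \ref{lem count} are familiar from the theory of oriented matroids; see \cite{Ed,ERW}.

\section{Preliminaries}

\subsection{Basics of convex bodies}

We use \cite{Sch} as a general reference. Let $\ko$ be the class of convex bodies in $\rn$ with the origin $o$ in their interiors. We write $B$ for the closed unit ball, $V$ for volume, and $\sigma$ for spherical Lebesgue measure. The radial function and the Gauss map of $K\in\ko$ are $\rho_K$ and $\nu_K$.

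Throughout, $n\geq2$ and $\Omega=\{v_1,\dots,v_N\}$ is a set of distinct unit vectors not contained in a closed hemisphere. Put $I=\{1,\dots,N\}$. For $z\in\mathbb R^N_+=(0,\infty)^N$, let
\[
[z]=\{x\in\rn: x\cdot v_i\leq z_i\text{ for all }i\in I\}\in\ko.
\]
Some of the inequalities may be redundant. The notation $f\lesssim g$ means that $f\leq cg$ with $c$ depending only on $\Omega$, $p$ and $q$.

\subsection{$L_p$ dual curvature measures}\label{sec measures}

For $K\in\ko$ and a Borel set $\omega\subset\sn$,
\[
\Cpq(K,\omega)=\frac1n\int_{\nu_K^{-1}(\omega)}(x\cdot\nu_K(x))^{1-p}|x|^{q-n}\,d\mathcal H^{n-1}(x);
\]
see \cite{LYZ}. This measure is homogeneous of degree $q-p$ in $K$, and it has the same null sets as $S_K$. Hence it is never concentrated on a closed hemisphere. Moreover, if its support is $\Omega$, then $K=[z]$ with $z_i=h_K(v_i)$.

For $P=[z]$, the measure is concentrated on $\Omega$. In polar coordinates its masses are
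\begin{equation}\label{eq b}
b_i(z):=\Cpq(P,\{v_i\})=\frac{z_i^{-p}}{n}\int_{\Delta_i}\rho_P^q\,d\sigma,
\qquad
\Delta_i=\{u\in\sn:\rho_P(u)\,u\cdot v_i=z_i\}.
\end{equation}
Note that $\rho_P\geq z_i$ on $\Delta_i$, and that $b_i(z)>0$ implies $z_i=h_P(v_i)$.

Each $b_i$ is locally Lipschitz on $\mathbb R^N_+$. Indeed, $\rho_P(u)^{-1}=\max_j u\cdot v_j/z_j$ is locally Lipschitz in $z$, uniformly in $u$. The set $\Delta_i$ is the intersection of the hemispheres with poles in the directions $v_i/z_i-v_j/z_j\neq o$, $j\neq i$, and these poles depend smoothly on $z$.

\subsection{Essential subspaces}

For $T\subset I$, let $\pos T$ be the positive hull of $\{v_i:i\in T\}$, with $\pos\emptyset=\{o\}$. Put
\[
\xi(T)=\pos T\cap(-\pos T),\qquad d(T)=\dim\xi(T),\qquad \overline T=\{i\in I: v_i\in\pos T\}.
\]
The polar cone
\[
C(T)=\{x: x\cdot v_i\leq0\text{ for all }i\in T\}
\]
has linear span $\xi(T)^\perp$.

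If a combination of the $v_i$, $i\in T$, with positive coefficients lies in $\xi(T)$, then so does every $v_i$ that occurs in it. Therefore $\xi(T)$ is essential. We also use Gordan's alternative: finitely many vectors lie in an open half-space exactly when no nontrivial nonnegative combination of them vanishes. Together, these facts show that $\xi(T)=\xi$ if and only if
\begin{equation}\label{eq lineality}
\begin{gathered}
\text{the }v_i\in\xi\text{ with }i\in T\text{ positively span }\xi,\text{ and the projections to }\xi^\perp\\
\text{of the other }v_i\text{ with }i\in T\text{ lie in an open half-space of }\xi^\perp.
\end{gathered}
\end{equation}
The second condition is regarded as true if there are no such vectors.

\begin{lemma}\label{lem constants}
There are $H\geq1$ and $\delta\in(0,1)$, depending only on $\Omega$, such that the following hold for all $T\subset I$.
\begin{enumerate}[(a)]
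\item If $t\geq0$ and $x\cdot v_i\leq t$ for all $i\in T$, then $x\cdot e\leq Ht$ for every unit vector $e\in\pos T$.
\item For each unit vector $e\perp\xi(T)$, the set $C(T)\cap B$ contains a segment of length $\delta$ parallel to $e$.
\item For each $j\notin\overline T$, there is a unit vector $w\in C(T)$ with $w\cdot v_j\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), Carath\'eodory's theorem writes $e$ as a nonnegative combination of linearly independent vectors $v_i$ with $i\in T$. The coefficients are then bounded in terms of $\Omega$. For (b), the set $C(T)\cap B$ contains a ball of $\xi(T)^\perp$. Part (c) holds because $\pos T$ is the polar cone of $C(T)$. Since there are finitely many $T$ and $j$, the constants can be chosen uniformly.
\end{proof}

\begin{lemma}\label{lem count}
For $0\leq k\leq n-1$,
\[
\sum_{T\subset I,\ d(T)\leq k}(-1)^{|T|}=(-1)^n\chi_k(\Omega).
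\]
\end{lemma}

\begin{proof}
Suppose first that nonzero vectors $w_1,\dots,w_s$, not necessarily distinct, positively span $\mathbb R^l$. We claim that
\begin{equation}\label{eq acyclic}
\sum_S(-1)^{|S|}=(-1)^l,
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,s\}$, including the empty one, whose vectors lie in an open half-space. This is clear for $l=0$. For $l\geq1$, the open hemispheres with poles $w_i/|w_i|$ cover $S^{l-1}$, and their nonempty intersections are contractible. The nonempty sets $S$ form the nerve of this cover. So the left side of \eqref{eq acyclic} equals $1-\chi(S^{l-1})=(-1)^l$, where $\chi$ is the Euler characteristic.

For an essential subspace $\xi$, put
\[
I_\xi=\{i:v_i\in\xi\},\qquad f(\xi)=\sum_{T\subset I_\xi,\ \pos T=\xi}(-1)^{|T|}.
\]
Let $\eta\supset\xi$ be essential. The projections to $\xi^\perp$ of the vectors $v_i$, $i\in I_\eta\setminus I_\xi$, are nonzero and positively span $\eta\cap\xi^\perp$. By \eqref{eq lineality} and \eqref{eq acyclic},
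\begin{equation}\label{eq fibre}
\sum_{T\subset I_\eta,\ \xi(T)=\xi}(-1)^{|T|}=(-1)^{\dim\eta-\dim\xi}f(\xi).
\end{equation}
If $\eta\neq\{o\}$, the sum of the left sides over all essential $\xi\subset\eta$ is $\sum_{T\subset I_\eta}(-1)^{|T|}=0$. Since $f(\{o\})=1$, comparison with \eqref{eq mobius} gives $(-1)^{\dim\xi}f(\xi)=\mob(\xi)$. Now take $\eta=\rn$ in \eqref{eq fibre} and sum over the essential $\xi$ with $\dim\xi\leq k$.
\end{proof}

We will use Rota's sign theorem \cite[Theorem 4]{Rota}: the M\"obius function of a finite geometric lattice, evaluated between its least and greatest elements, is nonzero.

\begin{lemma}\label{lem rota}
Suppose that $\Omega=\{\pm v_1,\dots,\pm v_m\}$, with $m$ distinct pairs, and that $0\leq k\leq n-1$. Then
\begin{equation}\label{eq whitney}
\chi_k(\Omega)=\sum_S(-1)^{|S|}\neq0,
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,m\}$ whose vectors span a subspace of dimension at most $k$.
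\end{lemma}

\begin{proof}
The essential subspaces are exactly the linear spans of subsets of $\{v_1,\dots,v_m\}$. The sum of $(-1)^{|S|}$ over all $S$ that span $\xi$ satisfies \eqref{eq mobius}, so it equals $\mob(\xi)$. This proves the equality.

The essential subspaces of dimension at most $k$, together with $\rn$, form a geometric lattice. It is the lattice of flats of the truncation to rank $k+1$ of the matroid of $v_1,\dots,v_m$. Its M\"obius function between $\{o\}$ and $\rn$ equals $-\chi_k(\Omega)$, which is therefore nonzero.
\end{proof}

If any $n$ of $v_1,\dots,v_m$ are independent, then \eqref{eq whitney} gives
\[
\chi_k(\Omega)=\sum_{l=0}^k(-1)^l\binom ml=(-1)^k\binom{m-1}{k}.
\]

\section{Polytopes whose normals are not in general position}

In this section we fix $z\in\mathbb R^N_+$ and $P=[z]$. No constant depends on $z$.

For $t>0$, let $T(t)=\{i:z_i\leq t\}$. The subspaces $\xi(T(t))$ increase with $t$ from $\{o\}$ to $\rn$. Define $a_1\leq\dots\leq a_n$ by
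\[
a_l=\min\{t>0: d(T(t))\geq l\}.
\]
Each $a_l$ is one of the numbers $z_i$, and $d(T(t))$ is the number of indices $l$ with $a_l\leq t$. The first lemma says that, at every scale, $P$ has the volume of a box with sides $a_1,\dots,a_n$.

\begin{lemma}\label{lem shape}
We have $P\subset Ha_nB$. For every $t>0$,
\[
\prod_{l=1}^n\min\{a_l,t\}\lesssim V(P\cap tB)\lesssim\prod_{l=1}^n\min\{a_l,t\}.
\]
\end{lemma}

\begin{proof}
Since $\pos T(a_n)=\rn$, the inclusion follows from Lemma \ref{lem constants}(a).

Choose an orthonormal basis $u_1,\dots,u_n$ such that each $\xi(T(s))$ is spanned by the first $d(T(s))$ vectors. Then $\pm u_l\in\pos T(a_l)$. By Lemma \ref{lem constants}(a), we have $|x\cdot u_l|\leq Ha_l$ on $P$. This gives the upper bound.

For the lower bound, let $T_l=\{i:z_i<a_l\}$. Then $d(T_l)<l$, so $u_l\perp\xi(T_l)$. The set
\[
K_l=\min\{a_l,t\}\,(C(T_l)\cap B)
\]
lies in $P\cap tB$. Indeed, for $x\in K_l$ we have $x\cdot v_i\leq0$ if $i\in T_l$, and $x\cdot v_i\leq a_l\leq z_i$ otherwise. By Lemma \ref{lem constants}(b), $K_l$ contains a segment of length $\delta\min\{a_l,t\}$ parallel to $u_l$. By convexity, $P\cap tB$ contains $\frac1n(K_1+\dots+K_n)$. Hence it contains a box with sides $\frac{\delta}{n}\min\{a_l,t\}$.
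\end{proof}

\begin{remark}
If $\Omega$ is in general position, it has no nontrivial essential subspace, so $a_1=a_n$. The proof then shows that the inner and outer radii of $P$ are comparable, which recovers \cite[Lemma 3.4]{GXZ}.
\end{remark}

From now on, $p<0$ and $q>p$. Put $\kappa=q-p$, and let $k$ be the largest integer less than $\min\{\kappa,n\}$. We call $T\subset I$ \emph{small} if $d(T)\leq k$. Subsets of small sets are small. The empty set is small, and $I$ is not. The set $T(t)$ is small exactly when $t<r$, where
\[
r=r(z)=a_{k+1}.
\]
This is the distinguished distance mentioned in the introduction. Define
\[
\Psi(t)=t^{\kappa-n}\prod_{l=1}^n\min\{a_l,t\},\qquad
\varepsilon=\min\bigl\{-p/2,\ \dist(\kappa,\{0,1,\dots,n-1\})\bigr\}.
\]
Thus $\varepsilon=0$ if $(p,q)$ is critical, and $\varepsilon>0$ otherwise. As a function of $\log t$, the function $\log\Psi$ is piecewise linear. Its right derivative is
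\begin{equation}\label{eq slope}
\kappa-d(T(t)).
\end{equation}

\begin{lemma}\label{lem upper}
For each $j\in I$,
\[
b_j(z)\lesssim\Psi(r)\min\{z_j/r,\ r/z_j\}^{\varepsilon}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq peak}
\Psi(t)\lesssim\Psi(r)\min\{t/r,\ r/t\}^\varepsilon\qquad\text{for }0<t\leq Ha_n.
\end{equation}
For $t<r$, the slope \eqref{eq slope} is at least $\kappa-k\geq\varepsilon$. If $k\leq n-2$, then $\kappa\leq k+1$, and for $t\geq r$ the slope is at most $\kappa-k-1\leq-\varepsilon$. If $k=n-1$, then $r=a_n$, and for $r\leq t\leq Hr$ we have $\Psi(t)\leq H^\kappa\Psi(r)$. This proves \eqref{eq peak}.

We may assume that $\Delta_j\neq\emptyset$. On $\Delta_j$ we have $z_j\leq\rho_P\leq Ha_n$. For every real $q$, the number $\rho^q$ is a fixed positive multiple of $\int_{\rho/2}^{\rho}t^{q-1}dt$. Also,
\[
t^n\sigma(\{\rho_P\geq t\})\leq nV(P\cap tB).
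\]
Hence \eqref{eq b}, Fubini's theorem and Lemma \ref{lem shape} give
\[
b_j(z)\lesssim z_j^{-p}\int_{z_j/2}^{Ha_n}t^{q-n}V(P\cap tB)\frac{dt}{t}
\lesssim\int_{z_j/2}^{Ha_n}\Bigl(\frac{z_j}{t}\Bigr)^{-p}\Psi(t)\frac{dt}t.
\]
By \eqref{eq peak}, we may bound $\Psi(t)$ by a constant times $\Psi(r)(t/r)^{\varepsilon}$, and also by a constant times $\Psi(r)(t/r)^{-\varepsilon}$. Since $\varepsilon<-p$, both resulting integrals converge on $(z_j/2,\infty)$. They give $b_j(z)\lesssim\Psi(r)(z_j/r)^{\pm\varepsilon}$, for both signs.
\end{proof}

\begin{lemma}\label{lem lower}
Let $T\subset I$ satisfy $\overline T\neq I$, and let $t=\min_{i\notin\overline T}z_i$. Then
\[
\Psi(t)\lesssim\sum_{i\notin\overline T}b_i(z).
\]
\end{lemma}

\begin{proof}
Choose $j\notin\overline T$ with $z_j=t$, and choose $w$ as in Lemma \ref{lem constants}(c). Consider the translate
\[
E=(P\cap tB)+\frac{3t}{\delta}w.
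\]
Each $x\in E$ satisfies $x\cdot v_i\leq z_i$ for $i\in\overline T$, because $w\cdot v_i\leq0$. On the other hand, $x\cdot v_j\geq2t>z_j$, so $x\notin P$.

The ray from $o$ through $x$ therefore leaves $P$ at a point $\lambda x$ with $0<\lambda<1$. At that point the inequalities with $i\in\overline T$ are strict. Hence the set $U=\{x/|x|:x\in E\}$ lies in $\bigcup_{i\notin\overline T}\Delta_i$, and
\[
t\leq\rho_P\leq(1+3/\delta)t\qquad\text{on }U.
\]
Since $E\subset(1+3/\delta)tB$, we also have $V(E)\lesssim t^n\sigma(U)$. Finally, $z_i^{-p}\geq t^{-p}$ for $i\notin\overline T$, because $p<0$. By \eqref{eq b} and Lemma \ref{lem shape},
\[
\sum_{i\notin\overline T}b_i(z)\gtrsim t^{q-p}\sigma(U)\gtrsim t^{\kappa-n}V(P\cap tB)\gtrsim\Psi(t).\qedhere
\]
\end{proof}

Combining the two estimates gives the mass inequality.

\begin{coro}\label{coro mass}
We have $\Psi(r)\lesssim\sum_ib_i(z)$. For each $j\in I$,
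\[
\frac{b_j(z)}{\sum_{i}b_i(z)}\lesssim\min\{z_j/r,\ r/z_j\}^\varepsilon.
\]
\end{coro}

\begin{proof}
The set $T=\{i:z_i<r\}$ is small, and so is $\overline T$. Since $T(r)$ is not small, it is not contained in $\overline T$. Hence $\min_{i\notin\overline T}z_i=r$. Now apply Lemmas \ref{lem lower} and \ref{lem upper}.
\end{proof}

\section{The discrete $L_p$ dual Minkowski problem}

\subsection{A degree formula}

This subsection involves no geometry. Let $N\geq2$ and
\[
W=\Bigl\{x\in\mathbb R^N:\sum_ix_i=0\Bigr\}.
\]
Let $\mathcal A$ be a family of subsets of $I=\{1,\dots,N\}$ that is closed under taking subsets, contains $\emptyset$, and does not contain $I$. For $\emptyset\neq T\subsetneq I$, put $s_T=1$ if $T\in\mathcal A$ and $s_T=-1$ otherwise. Also put
\[
g_T(x)=\max\Bigl\{0,\ \min_{j\notin T}x_j-\max_{i\in T}x_i\Bigr\}.
\]

\begin{lemma}\label{lem degree}
Let $Y:W\to W$ be continuous. Suppose that for each $x$ outside a bounded set there is a set $T$ with $\emptyset\neq T\subsetneq I$ such that
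\begin{equation}\label{eq sign}
g_T(x)>0\qquad\text{and}\qquad s_T\sum_{i\notin T}Y_i(x)>0.
\end{equation}
Then the Brouwer degree of $Y$ on each sufficiently large centered ball, with respect to $o$, equals
\[
(-1)^{N-1}\sum_{T\in\mathcal A}(-1)^{|T|}.
\]
\end{lemma}

\begin{proof}
Let $y_T$ be the orthogonal projection onto $W$ of the indicator vector of $I\setminus T$. Thus $Y\cdot y_T=\sum_{i\notin T}Y_i$.

For a permutation $\pi$ of $I$, put $T_l=\{\pi(1),\dots,\pi(l)\}$, with $T_0=\emptyset$. The vectors $y_{T_1},\dots,y_{T_{N-1}}$ form a basis of $W$, and every $x\in W$ satisfies
\begin{equation}\label{eq basis}
x=\sum_{l=1}^{N-1}(x_{\pi(l+1)}-x_{\pi(l)})\,y_{T_l}.
\end{equation}
On the chamber $W_\pi=\{x\in W:x_{\pi(1)}\leq\dots\leq x_{\pi(N)}\}$, the coefficients in \eqref{eq basis} are the numbers $g_{T_l}(x)$, and all other $g_T$ vanish.

Define continuous maps by
\[
G=\sum_Ts_Tg_Ty_T,\qquad G'=\sum_Ts_T\phi_Ty_T,\qquad
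\phi_T=\min\bigl\{g_T,\ \max\{0,\ s_TY\cdot y_T\}\bigr\}.
\]
On a large sphere, \eqref{eq sign} says that some $\phi_T$ is positive at each point. Hence $Y\cdot G'>0$ there, and the linear homotopy from $Y$ to $G'$ has no zero on the sphere. The linear homotopy from $G'$ to $G$ has no zero there either. Indeed, on $W_\pi$ it is a combination of the independent vectors $s_{T_l}y_{T_l}$ with nonnegative coefficients that are not all zero. So $Y$ and $G$ have the same degree.

The map $G$ is positively homogeneous and vanishes only at $o$. Its degree can therefore be computed from the preimages of any regular value. On $W_\pi$ it is the linear map that sends $y_{T_l}$ to $s_{T_l}y_{T_l}$. Let $m\in\{0,\dots,N-1\}$ be the largest index with $T_m\in\mathcal A$. Then $s_{T_l}=1$ exactly for $l\leq m$, so the determinant of this linear map is $(-1)^{N-1-m}$.

Take $\zeta\in W$ with $\zeta_1<\dots<\zeta_N$. Its coefficients in \eqref{eq basis} are nonzero for every $\pi$, so it has no preimage on the boundary of a chamber. It has one preimage in $W_\pi$ if
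\[
\pi(1)<\dots<\pi(m+1)>\dots>\pi(N),
\]
and none otherwise. Such a permutation has $\pi(m+1)=N$ and is determined by $T=T_m$. The sets $T$ that occur are exactly those with $N\notin T$, $T\in\mathcal A$ and $T\cup\{N\}\notin\mathcal A$. So the degree is the sum of $(-1)^{N-1-|T|}$ over these sets. The remaining members of $\mathcal A$ form pairs $T$, $T\cup\{N\}$, whose signs cancel.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm 2}]
Write $\mu=\sum_i\alpha_i\delta_{v_i}$ with all $\alpha_i>0$. Since $\Cpq$ is homogeneous of degree $q-p\neq0$, we may assume that $\sum_i\alpha_i=1$. For $x\in W$, let $z=(e^{x_1},\dots,e^{x_N})$ and define
\[
\beta_i(x)=\frac{b_i(z)}{\sum_jb_j(z)},\qquad Y(x)=\beta(x)-\alpha\in W.
\]
If $Y(x)=o$, then exactly one dilate of $[z]$ solves the problem. Different zeros give different solutions, because $z_i=h_{[z]}(v_i)$ at a zero.

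We verify \eqref{eq sign}, with $\mathcal A$ the family of small sets. Since $\varepsilon>0$, Corollary \ref{coro mass} provides $\Lambda>1$, independent of $x$, such that
\begin{equation}\label{eq negative}
Y_j(x)<0\qquad\text{whenever }z_j\leq r/\Lambda\text{ or }z_j\geq\Lambda r.
\end{equation}
Outside a bounded subset of $W$ we have $\max_iz_i\geq\Lambda^2\min_iz_i$. So one of the following two cases occurs.

\emph{Case 1: $\min_iz_i\leq r/\Lambda$.} Let $T$ be the set of indices at which $z$ is minimal. Then $g_T(x)>0$. The set $T$ is small, because $\min_iz_i<r$. By \eqref{eq negative},
\[
\sum_{i\notin T}Y_i=-\sum_{i\in T}Y_i>0.
\]

\emph{Case 2: $\max_iz_i\geq\Lambda r$.} Let $T$ be the set of indices at which $z$ is not maximal. Then $g_T(x)>0$. The set $T$ contains $T(r)$, so it is not small. By \eqref{eq negative}, $\sum_{i\notin T}Y_i<0$.

Thus \eqref{eq sign} holds. By Lemmas \ref{lem degree} and \ref{lem count}, the degree of $Y$ on large balls is
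\[
(-1)^{N-1+n}\chi_k(\Omega).
\]
If this is nonzero, then $Y$ has a zero.

Next we count the solutions. The map $\beta$ does not depend on $\alpha$. It is a locally Lipschitz map between affine spaces of dimension $N-1$. By Rademacher's theorem and the area formula, for almost every $\alpha$ the map $\beta$ is differentiable, with invertible derivative, at every point of $\beta^{-1}(\alpha)$. Each such point is an isolated zero of $Y$ with local degree $\pm1$. The zero set is compact, hence finite, and the local degrees add up to $\pm\chi_k(\Omega)$. So there are at least $|\chi_k(\Omega)|$ zeros.

Finally, in cases (i) and (ii) the only essential subspace of dimension at most $k$ is $\{o\}$, so $\chi_k(\Omega)=1$. Case (iii) follows from Lemma \ref{lem rota}.
\end{proof}

\subsection{The even case}

\begin{proof}[Proof of Theorems \ref{thm 3} and \ref{thm 1}]
Necessity was noted in Section \ref{sec measures}. For sufficiency, write the support as $\Omega=\{\pm v_1,\dots,\pm v_m\}$. It spans $\rn$, so $m\geq2$ and $\Omega$ is not contained in a closed hemisphere.

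Consider only those $z$ that assign the same value $e^{x_i}$ to $v_i$ and $-v_i$, where $x\in\mathbb R^m$ and $\sum_ix_i=0$. Then $[z]$ is origin-symmetric and $\Cpq([z],\cdot)$ is even. Let $Y_i(x)$ be the fraction of the mass of $\Cpq([z],\cdot)$ that lies on $\{\pm v_i\}$, minus the corresponding fraction for $\mu$. A zero of $Y$ gives an origin-symmetric solution after dilation.

For a set $S\subset\{1,\dots,m\}$, the positive hull of $\{\pm v_i:i\in S\}$ is its linear span. Let $\mathcal A$ consist of the sets $S$ for which this span has dimension at most $k$. Corollary \ref{coro mass} again gives \eqref{eq negative}. The two cases in the previous proof then verify \eqref{eq sign}, with $m$ in place of $N$. By Lemmas \ref{lem degree} and \ref{lem rota}, the degree of $Y$ is
\[
(-1)^{m-1}\chi_k(\Omega)\neq0.
\]
Existence and the lower bound for the number of solutions follow as before.

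If $q=n$, then $q-p>n$, so $(p,q)$ is not critical. By \eqref{eq special}, Theorem \ref{thm 1} follows.
\end{proof}

\section{The exceptional cases}

In this section we prove Theorem \ref{thm 4}. Both counterexamples put a large mass $M\geq1$ on each of two opposite vectors $v_1$ and $v_2=-v_1$, and mass $1$ on every other vector of $\Omega$. Call this measure $\mu_M$.

Suppose that $\Cpq(K,\cdot)=\mu_M$ for some $K\in\ko$. By Section \ref{sec measures}, $K=[z]$ with $z_i=h_K(v_i)$. Lemma \ref{lem upper} gives
\begin{equation}\label{eq M}
M\lesssim\Psi(r).
\end{equation}
In each case we show that $\Psi(r)\lesssim1$. This is impossible when $M$ is large.

\subsection{Critical exponents}

\begin{proof}[Proof of Theorem \ref{thm 4}(i)]
Take $v_1=e_1$, so that $\mu_M$ is even. We have $\kappa=k+1\leq n-1$ and $r=a_\kappa$. By \eqref{eq slope}, $\Psi$ is constant on $[a_\kappa,a_{\kappa+1}]$.

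For this $\Omega$, the numbers $a_1,\dots,a_n$ are the $n$ numbers $\max\{h_K(e_l),h_K(-e_l)\}$, arranged in increasing order. So $a_\kappa$ and $a_{\kappa+1}$ come from two different coordinate axes. Hence there is $v_j\neq\pm e_1$ with $z_j\in\{a_\kappa,a_{\kappa+1}\}$.

The set $T=I\setminus\{j\}$ satisfies $\overline T=T$. Lemma \ref{lem lower} gives
\[
\Psi(r)=\Psi(z_j)\lesssim b_j(z)=1.\qedhere
\]
\end{proof}

\subsection{A single essential line}

\begin{proof}[Proof of Theorem \ref{thm 4}(ii)]
Let the essential line be $\ell=\mathbb Rv_1$. Here $k\geq1$ and $\varepsilon>0$. Each of $v_1$ and $v_2$ carries at least the fraction $1/N$ of the total mass. By Corollary \ref{coro mass}, there is $L\geq1$, independent of $M$, such that
\[
z_1\geq r/L\qquad\text{and}\qquad z_2\geq r/L.
\]
Put $\theta=1/(2HL)$ and $T_0=\{i:z_i<\theta r\}$.

Neither $v_1$ nor $v_2$ lies in $\pos T_0$. Otherwise Lemma \ref{lem constants}(a) would give $h_K(v_j)\leq H\theta r<z_j$ for $j=1$ or $j=2$. Thus $\ell\cap\pos T_0=\{o\}$. Moreover, $T_0$ is small, so $\xi(T_0)$ is either $\{o\}$ or $\ell$. Therefore $\xi(T_0)=\{o\}$.

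It follows that no nontrivial nonnegative combination of the $v_i$, $i\in T_0$, lies in $\ell$. By Gordan's alternative and \eqref{eq lineality}, the set $T=T_0\cup\{1,2\}$ satisfies $\xi(T)=\ell$. In particular, $\overline T$ is small, so it does not contain $T(r)$. Hence $t=\min_{i\notin\overline T}z_i$ lies in $[\theta r,r]$.

The slope \eqref{eq slope} is at most $\kappa$, so $\Psi(r)\leq\theta^{-\kappa}\Psi(t)$. Every $i\notin\overline T$ has $b_i(z)=1$. Lemma \ref{lem lower} now gives
\[
\Psi(r)\lesssim\sum_{i\notin\overline T}b_i(z)\leq N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro intro}]
For (a), take $q=0$ and pass to polar bodies by \eqref{eq special}. The pair $(p,0)$ is critical exactly when $p\in\{-1,\dots,-(n-1)\}$. The claims follow from Theorem \ref{thm 2}(i), Theorem \ref{thm 3} and Theorem \ref{thm 4}(i).

For (b), take $q=n=2$, so that $k=1$. The essential lines correspond to the pairs of opposite vectors in $\Omega$. If there are $s$ such pairs, then $\chi_1(\Omega)=1-s$. Apply Theorem \ref{thm 2} when $s\neq1$, and Theorem \ref{thm 4}(ii) when $s=1$.
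\end{proof}

\end{document}
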